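\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\adom}{\mathrm{adom}}
\newcommand{\dcalc}{\preceq_{\mathrm{calc}}}
\newcommand{\dgen}{\preceq_{\mathrm{gen}}}
\newcommand{\dint}{\preceq_{\mathrm{int}}}
\newcommand{\dabs}{\preceq_{\mathrm{abs}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cl}[1]{\langle #1 \rangle}

\title{Generic dominance is not first-order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A database schema dominates another if it can store the other's instances
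without loss. In the two strongest of Hull's four forms of dominance, the
encoding must be invariant under renaming of data values (generic dominance) or
definable in first-order logic (calculous dominance). To our knowledge, whether
these coincide has been open since they were introduced in 1984. We show that
they differ, already for relational schemas with two sorts and no dependencies.
The separating encoding is computable in polynomial time, and cannot be replaced
by any first-order or fixpoint encoding. We also characterize calculous
dominance for all dependency-free schemas, characterize generic dominance for a
class of two-sorted schemas, and show that Hull's other two notions are distinct
and undecidable.
\end{abstract}

\section{Introduction}

Relative information capacity, developed by Hull and Yap~\cite{HY} and by
Hull~\cite{Hull}, compares database schemas by what they are able to store. A
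schema $Q$ \emph{dominates} a schema $P$ if instances of $P$ can be encoded as
instances of $Q$ and decoded again. The notion is used to judge translations and
restructurings of schemas~\cite{AH,MIR}, and its content depends on which
encodings are allowed. Hull proposed four answers. \emph{Calculous} dominance
requires encoding and decoding to be first-order queries. \emph{Generic}
dominance allows any maps that treat all but finitely many data values as
uninterpreted names. \emph{Internal} dominance only forbids the invention of
values, and \emph{absolute} dominance only compares numbers of instances. Each
notion implies the next.

Hull showed that generic dominance can fail when the weaker notions hold. The
relationship between the two strongest notions has, as far as we know, remained
open. It is not settled by the fact that generic queries are more expressive
than first-order ones: dominance asks only for \emph{some} encoding, and a
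complicated encoding might always be replaceable by a simple one. Recent
evidence pointed that way. Groz et al.~\cite{Groz} classify generic dominance
among schemas with a single binary relation, and observe that whenever it holds
there, so does calculous dominance.

We show that such a replacement is not always possible. The counterexample lies
in Hull's original many-sorted relational model and needs no keys or other
dependencies.

\paragraph{Example}
Let $A$ be a sort of customers and $B$ a sort of products. Write a schema as the
sum of the types of its relations, and consider
\begin{equation}\label{eq:main}
P = 2AB, \qquad\qquad Q = AB + A^4 + A^2 + B^4 + B^2 .
\end{equation}
Thus $P$ has two relations between customers and products. The schema $Q$ has
only one, together with two relations among customers and two among products.
Since $2ab \le a^2+b^2$, there is room in $Q$ for the data of $P$. A first-order
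query cannot use this room, because in a random instance of $P$ it cannot tell
one pair of distinct customers from another.

A generic query can do better. It can sort the pairs of customers into
canonically ordered classes, do the same for products, and use the classes as
addresses at which to store bits. The difficulty is that this must work for
every instance, however symmetric. The relations internal to each sort do not
record how symmetries of the customers are coupled to symmetries of the
products, and just one relation is left to do so. We prove that one relation is
always enough.

\paragraph{Contributions}
Our main result is that the schemas in~\eqref{eq:main} are related by generic
dominance, through polynomial-time maps without constants, but not by calculous
dominance (Theorem~\ref{thm:sep}). The negative half is an instance of a
complete characterization of calculous dominance for dependency-free schemas
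(Corollary~\ref{cor:char}). The positive half rests on a lemma about coherent
algebras (Lemma~\ref{lem:toggle}): once the two diagonal blocks are given, a
single relation between the two sides generates everything else. We also show
that absolute dominance does not imply internal dominance, so all three
implications in Hull's hierarchy are strict. We do not settle whether generic
dominance is decidable in general.

\paragraph{Outline}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:defs} gives
the definitions and some basic properties. Section~\ref{sec:calc} characterizes
calculous dominance. Section~\ref{sec:gen} constructs the generic encoding and
proves the separation. Section~\ref{sec:ext} works through an example and
extends the result to a class of two-sorted schemas. Section~\ref{sec:count}
turns to internal and absolute dominance, and Section~\ref{sec:concl} lists open
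questions.

\section{Related work}\label{sec:related}

Comparison of relational schemas by means of queries was studied by Atzeni et
al.~\cite{AABM}. Hull and Yap~\cite{HY} defined generic and absolute dominance
for hierarchical formats, and Abiteboul and Hull~\cite{AH} continued that line
of work. The closest predecessor of this article is Hull's~\cite{Hull}. He
proved that dependency-free schemas which dominate each other, in any of the
four senses, are the same up to renaming and reordering. He also used constants
to pack several relations into a wider one, and automorphisms of instances to
refute generic dominance. Theorem~\ref{thm:suff} and Lemma~\ref{lem:div} are
systematic versions of these two ideas. Albert, Ioannidis and
Ramakrishnan~\cite{AIR} studied equivalence of keyed schemas under conjunctive
queries. Groz et al.~\cite{Groz} study generic dominance for a single binary
relation with dependencies. In contrast, we allow many relations and sorts but
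no dependencies.

Invariance under renaming is the defining property of database queries in the
sense of Chandra and Harel~\cite{CH}. With finitely many exceptional constants,
it is the finite support property of Gabbay and Pitts~\cite{GP}. Our lower bound
for first-order encodings uses Fagin's extension axioms~\cite{Fagin}, in the
finite-variable form of Kolaitis and Vardi~\cite{KV}. The parity gadget in
Lemma~\ref{lem:div} is that of Cai, F\"urer and Immerman~\cite{CFI}.

The generic encoding uses the canonical refinement procedure of Weisfeiler and
Leman~\cite{WL} and the theory of coherent algebras~\cite{Higman}. There is
related work on describing a permutation group or a coherent configuration with
few colours. Grech and Kisielewicz~\cite{GK} show that four edge colours suffice
for abelian automorphism groups of coloured graphs. Sutherland~\cite{Suth}
studies the recovery of coherent configurations from coarsenings with few
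colours. We need a relative statement, in which the structure within each of two
sides is given and the number of colours between them is two. We prove it
directly.

Undecidability of information capacity comparisons is known for a graph-based
schema model with constraints~\cite{MIR}. Our argument in
Section~\ref{sec:count} is a routine reduction from Hilbert's tenth problem, of
the kind used for bag containment in~\cite{IR}.

\section{Schemas and dominance}\label{sec:defs}

Each \emph{sort} $A,B,\ldots$ has a countably infinite domain of \emph{values},
and distinct sorts have disjoint domains. A \emph{type} is a nonempty finite
multiset of sorts, written as a monomial. For instance, a relation of type
$A^2B$ is a finite set of triples with two entries of sort $A$ and one of sort
$B$. The order of the columns is immaterial. A \emph{schema} is a finite list of
relation symbols with types. We identify it with the sum of these types, a
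polynomial with nonnegative integer coefficients and no constant term.

An \emph{instance} $I$ assigns to each symbol a relation of its type. The set of
values occurring in $I$ is written $\adom(I)$, and $I$ is \emph{over} a set $D$
if $\adom(I)\subseteq D$. If $D$ has $n_A$ values of each sort $A$, then $P$ has
$2^{P(\bar n)}$ instances over $D$.

\begin{defi}[Hull~\cite{Hull}]
Let $Z$ be a finite set of values, called \emph{constants}. A map $\sigma$ from
instances of $P$ to instances of $Q$ is
\begin{enumerate}[(1)]
\item \emph{$Z$-calculous} if each relation of $\sigma(I)$ is defined from $I$
  by a fixed first-order formula with equality and constants from $Z$, whose
  variables range over $\adom(I)\cup Z$;
\item \emph{$Z$-generic} if $\sigma(\pi I)=\pi\,\sigma(I)$ for every
  sort-preserving permutation $\pi$ of the values that fixes $Z$ pointwise;
\item \emph{$Z$-internal} if $\adom(\sigma(I))\subseteq\adom(I)\cup Z$ for all
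  $I$.
\end{enumerate}
We write $P\dcalc Q$, $P\dgen Q$ or $P\dint Q$ if, for some $Z$, there are maps
$\sigma$ from $P$ to $Q$ and $\tau$ from $Q$ to $P$, both of the corresponding
kind, such that $\tau(\sigma(I))=I$ for all $I$. We write $P\dabs Q$ if
$P(\bar n)\le Q(\bar n)$ whenever all entries of $\bar n$ are large enough.
\end{defi}

Clause (1) includes all domain-independent queries of the relational
calculus~\cite{AHV}. Running times below are measured in the size of the
instance, with the schemas fixed. We first record two basic properties.

\begin{lem}[Hierarchy and composition]\label{lem:basic}
The implications
\[
P\dcalc Q \;\Longrightarrow\; P\dgen Q \;\Longrightarrow\; P\dint Q
\;\Longrightarrow\; P\dabs Q
\]
hold. The relation $\dgen$ is transitive, and if $P\dgen Q$ and $P'\dgen Q'$
then $P+P'\dgen Q+Q'$.
\end{lem}
\begin{proof}
First-order formulas are invariant under isomorphisms that fix their constants.
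Suppose $\sigma$ is $Z$-generic and $\sigma(I)$ contains a value outside
$\adom(I)\cup Z$. Swapping this value with a fresh one fixes $I$ but changes
$\sigma(I)$, which is impossible. A $Z$-internal injection maps the instances
over any finite $D\supseteq Z$ injectively to instances over $D$. For the last
two claims, compose the maps or apply them componentwise, taking the union of
the sets of constants.
\end{proof}

\begin{lem}[Divisibility]\label{lem:div}
If $P\dgen Q$, then every type in $P$ divides some type in $Q$.
\end{lem}
\begin{proof}
Let $\sigma,\tau$ be $Z$-generic witnesses. Suppose that the type
$m=A_1\cdots A_r$ of $P$ divides no type of $Q$; the sorts $A_i$ need not be
distinct. Choose $2r$ distinct values $a_i^0,a_i^1$ outside $Z$, with
$a_i^0,a_i^1$ of sort $A_i$, and let $t_i$ swap $a_i^0$ and $a_i^1$. Let $I$
contain, in one relation of type $m$, the tuples $(a_1^{e_1},\ldots,a_r^{e_r})$
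with $e_1+\cdots+e_r$ even, and nothing else. Every product $t_1t_i$ fixes $I$,
and hence fixes $J=\sigma(I)$.

Take a tuple $\bar u$ in a relation of $J$. Its type is not divisible by $m$, so
for some $i$ it contains neither $a_i^0$ nor $a_i^1$. Then
$t_1\bar u=t_1t_i\bar u$ belongs to the same relation. Thus $t_1$ fixes $J$, and
so it fixes $\tau(J)=I$. But $t_1$ sends even tuples to odd ones.
\end{proof}

\section{Calculous dominance}\label{sec:calc}

Call a monomial of a polynomial \emph{maximal} if its coefficient is nonzero and
no proper multiple of it has a nonzero coefficient. We say that $Q$
\emph{covers} $P$ if every maximal monomial of $Q-P$ has a positive coefficient.
In other words, after relations of equal type have been cancelled in pairs, each
remaining type of $P$ properly divides a remaining type of $Q$. In this section
we show that covering is equivalent to calculous dominance.

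\subsection{Sufficiency}

For a polynomial $F$ and an integer $z$, let $F^{+z}$ be the result of
substituting $A+z$ for each sort $A$.

\begin{lem}[Shifting]\label{lem:shift}
If $Q$ covers $P$, then $(Q-P)^{+z}$ has no negative coefficient for all large
$z$.
\end{lem}
\begin{proof}
Write $Q-P=\sum_m c_m m$. The coefficient of a monomial $m'$ (possibly $1$) in
$(Q-P)^{+z}$ is
\[
\sum_{m'\mid m} c_m \binom{m}{m'}\, z^{\deg m-\deg m'},
\]
where $\binom{m}{m'}>0$ is the product of the binomial coefficients of the
exponents. Among the multiples $m$ of $m'$ with $c_m\ne0$, those of greatest
degree are maximal in $Q-P$, so their coefficients are positive. Hence the sum
is identically zero or has a positive leading coefficient as a polynomial in
$z$. Only finitely many $m'$ give a nonempty sum.
\end{proof}

\begin{thm}[Sufficiency]\label{thm:suff}
If $Q$ covers $P$, then $P\dcalc Q$, by quantifier-free formulas.
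\end{thm}
\begin{proof}
Take $z$ as in Lemma~\ref{lem:shift}, and let $Z$ have $z$ values of each sort
occurring in $P$ or $Q$. A \emph{shape} consists of a relation symbol and, for
each of its columns, either a constant of the right sort or a star. Its type is
the product of the sorts of the starred columns, possibly $1$. A tuple of that
relation has this shape if it has the given constants in the unstarred columns
and values outside $Z$ in the starred ones. Every tuple has exactly one shape.

The number of shapes of type $m'$ in $P$ is the coefficient of $m'$ in $P^{+z}$,
and likewise for $Q$. So there is a type-preserving injection from the shapes of
$P$ to the shapes of $Q$. For each matched pair of shapes, fix a sort-preserving
bijection between their starred columns. Let $\sigma$ send each tuple to the
tuple of the matching shape with the same starred entries. Let $\tau$ reverse
this, discarding tuples of unmatched shapes. Having a given shape is a
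conjunction of equalities and inequalities with constants, so both maps are
quantifier-free.
\end{proof}

\subsection{Necessity}

Fix a $Z$-calculous map $\sigma$ from $P$ to $Q$. Let $D$ consist of $n$ values
outside $Z$ of each sort occurring in $P$. A \emph{fact} is an expression
$R(\bar t)$, where $R$ is a relation symbol and $\bar t$ is a tuple over
$D\cup Z$ of the type of $R$. Its \emph{support} is the set of its entries that
lie in $D$. An instance $I$ of $P$ over $D\cup Z$ is a set of $P$-facts, and
$\sigma(I)$ is then a set of $Q$-facts.

We regard $I$ as a structure with universe $D\cup Z$. Membership in
$\adom(I)\cup Z$ is first-order definable in this structure. Hence $\sigma$ is
defined on these structures by first-order formulas that do not depend on $n$.
Let $k$ bound the arities in $Q$ and the number of variables in these formulas,
and assume $n>k$.

Call $I$ \emph{rich} if it has the following extension property. Let
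$S\subseteq D$ with $|S|<k$, and let $a\in D\setminus S$. Let $\Phi$ be the set
of $P$-facts whose support contains $a$ and is included in $S\cup\{a\}$. Then
for every $F\subseteq\Phi$ there is a value $b\in D\setminus S$, of the same
sort as $a$, such that a fact $\varphi\in\Phi$ lies in $F$ exactly when
$\varphi[b/a]$ lies in $I$.

\begin{lem}[Rich instances]\label{lem:rich}\hfill
\begin{enumerate}[\em(1)]
\item The proportion of rich instances among all instances over $D\cup Z$ tends
  to $1$ as $n\to\infty$.
\item Suppose that $I$ and $I'$ are rich and contain the same facts with support
  included in $S$. Then $\sigma(I)$ and $\sigma(I')$ contain the same facts with
  support $S$.
\end{enumerate}
\end{lem}
\begin{proof}
These are the standard arguments of~\cite{Fagin,KV}.

(1) Choose $I$ uniformly at random and fix $S,a,F$. There are at least $n-k$
candidates $b$. They concern disjoint sets of facts, each of size at most some
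constant $c$. So all candidates fail with probability at most
$(1-2^{-c})^{n-k}$. The number of triples $S,a,F$ is polynomial in $n$.

(2) We may assume $|S|\le k$, since otherwise no $Q$-fact has support $S$.
Consider the sort-preserving partial isomorphisms from $I$ to $I'$ that are the
identity on $Z$ and are defined on at most $k$ elements of $D$. By richness, one
that is defined on fewer than $k$ elements of $D$ can be extended to include any
given element in its domain, or in its range. Induction on formulas now shows
that these maps preserve all formulas with at most $k$ variables. The identity
on $S\cup Z$ is one of them.
\end{proof}

\begin{thm}[Necessity]\label{thm:nec}
If there is an injective calculous map from $P$ to $Q$, then $Q$ covers $P$.
\end{thm}
\begin{proof}
Let $\sigma$ be such a map, and suppose that $m$ is a maximal monomial of $Q-P$
with a negative coefficient. In particular $m$ is a type of $P$. Take
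$n\ge\deg m$ so large that more than half of the instances over $D\cup Z$ are
rich.

Call a fact \emph{high} if $m$ divides the product of the sorts of the elements
of its support, and \emph{low} otherwise. Let $h_P$ and $h_Q$ be the numbers of
high $P$-facts and high $Q$-facts. The number of high facts of a relation symbol
depends only on its type. It is zero unless that type is a multiple of $m$, and
it is positive for the type $m$ itself. By maximality, $P$ and $Q$ have equally
many relations of each type that is a proper multiple of $m$, whereas $P$ has
more relations of type $m$. Therefore $h_Q\le h_P-1$.

By averaging, there is a set $L$ of low $P$-facts that is the low part of more
than $2^{h_P-1}$ rich instances. Any fact whose support is included in the
support of a low fact is itself low. So, by Lemma~\ref{lem:rich}(2), the images
of these instances under $\sigma$ all have the same low part. There are
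therefore at most $2^{h_Q}\le2^{h_P-1}$ different images, which contradicts
injectivity.
\end{proof}

\subsection{Decidability and robustness}

\begin{cor}[Characterization]\label{cor:char}
$P\dcalc Q$ if and only if $Q$ covers $P$. In particular, calculous dominance of
dependency-free schemas is decidable in polynomial time. The same dominance
relation results if the maps are required to be quantifier-free, or are allowed
to be fixpoint or \emph{while} queries.
\end{cor}
\begin{proof}
Combine Theorems~\ref{thm:suff} and~\ref{thm:nec}. Covering can be checked by
comparing types in pairs. The induction in Lemma~\ref{lem:rich}(2) also passes
through infinite conjunctions and disjunctions. So Theorem~\ref{thm:nec} holds
for infinitary formulas with finitely many variables, and these express all
fixpoint and total \emph{while} queries on finite structures~\cite{KV,AHV}.
\end{proof}

\begin{cor}[One sort]\label{cor:one}
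For dependency-free schemas over a single sort, all four notions of dominance
coincide.
\end{cor}
\begin{proof}
If $P\dabs Q$, then the univariate polynomial $Q-P$ is zero or has a positive
leading coefficient. So $Q$ covers $P$.
\end{proof}

\section{Generic dominance}\label{sec:gen}

We now construct the encoding announced in the introduction. The classes used as
addresses come from a coherent algebra. We need to show that there are enough of
them, and that the decoder can reconstruct the algebra.

\subsection{Coherent algebras}

Let $\Omega$ be a finite nonempty set. We identify a binary relation on $\Omega$
with its $0/1$ matrix. A \emph{coherent algebra} on $\Omega$ is a linear space of
complex $\Omega\times\Omega$ matrices that contains the identity and the
all-ones matrix, and is closed under matrix product, entrywise product and
conjugate transpose $M\mapsto M^*$. By polynomial interpolation, it contains the
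level sets $\{(x,y):M_{xy}=\lambda\}$ of each of its members $M$. Consequently
it has a basis consisting of the parts of a partition of $\Omega^2$, called its
\emph{classes}. The \emph{closure} of a list of relations is the least coherent
algebra containing them.

\begin{fact}[Weisfeiler and Leman~\cite{WL}]\label{fact:wl}
Given $\Omega$ and a list of binary relations on it, one can compute in
polynomial time the classes of their closure, together with a linear order on
the classes. The order is canonical: a bijection that carries one input list to
another carries the $i$th class to the $i$th class.
\end{fact}

For the rest of this subsection and the next, let $\Omega$ be the disjoint union
of nonempty sets $X$ and $Y$. Let $\cA$ be a coherent algebra on $\Omega$ that
contains the identity relation $e_X$ of $X$. It then also contains $e_Y$ and the
relations $X^2$, $X\times Y$, $Y\times X$ and $Y^2$, so each class lies in one of
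these four blocks. Put
\[
\cA_{XX}=e_X\cA e_X,\qquad \cA_{XY}=e_X\cA e_Y,\qquad \cA_{YY}=e_Y\cA e_Y .
\]
Let $d_X$, $d$ and $d_Y$ be the dimensions of these spaces. They are the numbers
of classes in $X^2$, $X\times Y$ and $Y^2$ respectively.

\begin{lem}[Capacity]\label{lem:cap}
$2d\le d_X+d_Y$.
\end{lem}
\begin{proof}
Since $\cA$ is closed under conjugate transpose, it is semisimple, and hence
isomorphic to a direct sum of full matrix algebras. In the $i$th summand, $e_X$
and $e_Y$ are complementary idempotents, of ranks $a_i$ and $b_i$ say.
Diagonalizing them gives $d_X=\sum a_i^2$, $d=\sum a_ib_i$ and
$d_Y=\sum b_i^2$.
\end{proof}

\subsection{One relation links the two sides}

Let $R\subseteq X\times Y$ be a union of classes of $\cA$. Write $\cl{R}$ for the
least coherent algebra that contains $\cA_{XX}$, $\cA_{YY}$ and $R$. Then
$\cl{R}\subseteq\cA$, so each class of $\cl{R}$ is a union of classes of $\cA$.
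We look for an $R$ with $\cl{R}=\cA$.

The key point is that averaging over the classes of $\cl{R}$ can be carried out
using $\cA_{XX}$ alone. This operation therefore remains available after $R$ has
been changed.

\begin{lem}[Averaging]\label{lem:avg}
Let $c_1,\ldots,c_t$ be the classes of $\cl{R}$ in $X\times Y$. There is a
matrix $p\in\cA_{XX}$ such that, for every $M\in\cA_{XY}$, the product $pM$ is
obtained from $M$ by replacing the entries on each $c_i$ by their mean.
\end{lem}
\begin{proof}
Let $\cN\subseteq\cA_{XY}$ be the span of $c_1,\ldots,c_t$. It consists of the
members of $\cl{R}$ that vanish outside $X\times Y$. Put
\[
h=\sum_{i=1}^t c_ic_i^*\;\in\;\cA_{XX},
\]
and let $p$ be the orthogonal projection onto the column space of $h$. As $h$ is
Hermitian, $p$ is a polynomial in $h$ without constant term. So $p\in\cA_{XX}$.

Let $M\in\cA_{XY}$. Then $c_i^*M\in\cA_{YY}\subseteq\cl{R}$, and therefore
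\[
hM=\sum_{i=1}^t c_i\,(c_i^*M)\;\in\;\cN .
\]
By iteration $h^jM\in\cN$ for all $j\ge1$, and thus $pM\in\cN$. Next,
$\ker h=\bigcap_i\ker c_i^*$, so the column space of $h$ contains that of each
$c_i$. Hence $pc_i=c_i$. Finally, since $p=p^*$, the map $M\mapsto pM$ is
self-adjoint for the entrywise inner product $\mathrm{tr}(M^*M')$.

It follows that $M\mapsto pM$ is the orthogonal projection of $\cA_{XY}$ onto
$\cN$. The $c_i$ partition $X\times Y$, so this projection takes the mean on
each $c_i$.
\end{proof}

\begin{lem}[Toggling]\label{lem:toggle}
Let $r\subseteq X\times Y$ be a class of $\cA$ with $r\notin\cl{R}$, and let
$R'$ be the symmetric difference of $R$ and $r$. Then $r\in\cl{R'}$ and
$\cl{R}\subseteq\cl{R'}$.
\end{lem}
\begin{proof}
Let $c$ be the class of $\cl{R}$ that contains $r$, and let $\theta=|r|/|c|$.
Since $r\ne c$, we have $0<\theta<1$. The matrix $p$ of Lemma~\ref{lem:avg}
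satisfies $pR=R$ and $pr=\theta c$.

As matrices, $R'=R+\varepsilon r$ for some $\varepsilon\in\{1,-1\}$. Both $R'$
and $p$ belong to $\cl{R'}$, so this algebra contains
\[
\varepsilon\,(R'-pR')\;=\;r-\theta c .
\]
This matrix is positive on $r$, negative on $c\setminus r$, and zero elsewhere.
So $r$ is one of its level sets, and $r\in\cl{R'}$. Then also
$R=R'-\varepsilon r\in\cl{R'}$, which gives $\cl{R}\subseteq\cl{R'}$.
\end{proof}

\begin{cor}[Linking]\label{cor:link}
Start with $R=\emptyset$. While some class of $\cA$ in $X\times Y$ is not in
$\cl{R}$, choose one and replace $R$ by its symmetric difference with that
class. This process stops after at most $d$ steps, with $\cl{R}=\cA$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:toggle}, each step adds a class of $\cA$ to $\cl{R}$ and loses
none. At the end $\cl{R}$ contains all classes in $X^2$, $Y^2$ and $X\times Y$.
By transposition it contains those in $Y\times X$ as well.
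\end{proof}

\subsection{Encoding and separation}

\begin{thm}[Encoding]\label{thm:enc}
Let $u$ and $v$ be types, let $k\ge1$, and let $\ell=\lceil k/2\rceil$. Then
\[
k\,uv\;\dgen\;uv+u^4+v^4+\ell\,u^2+\ell\,v^2 ,
\]
by maps that use no constants and are computable in polynomial time.
\end{thm}
\begin{proof}
We view an instance $I$ of $k\,uv$ as a list $R_1,\ldots,R_k$ of binary
relations between tuples of type $u$ and tuples of type $v$. If all $R_i$ are
empty, $\sigma(I)$ is the empty instance. Otherwise let $X$ and $Y$ be the sets
of first and second components that occur in the $R_i$, and let $\Omega$ be
their disjoint union. We build
\[
\sigma(I)=(R,\;S,\;T,\;U_1,\ldots,U_\ell,\;V_1,\ldots,V_\ell)
\]
as follows.
\begin{enumerate}[(1)]
\item Compute the closure $\cA$ of $e_X,R_1,\ldots,R_k$ and the canonical order
  on its classes. Let $\alpha_1,\ldots,\alpha_{d_X}$ be the classes in $X^2$,
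  and $\beta_1,\ldots,\beta_{d_Y}$ those in $Y^2$, in this order.
\item Record these two lists as total preorders:
  \[
  S=\bigcup_{i\le j}\alpha_i\times\alpha_j\subseteq X^4,\qquad
  T=\bigcup_{i\le j}\beta_i\times\beta_j\subseteq Y^4 .
  \]
\item Compute $R\subseteq X\times Y$ by Corollary~\ref{cor:link}, always
  choosing the first available class in the order of step (1).
\item Apply Fact~\ref{fact:wl} to the list
  $\alpha_1,\ldots,\alpha_{d_X},\beta_1,\ldots,\beta_{d_Y},R$. Its closure is
  $\cl{R}=\cA$. Let $r_1,\ldots,r_d$ be the classes in $X\times Y$, in the order
  obtained from this second list.
\item Form the string of $kd$ bits that say whether $r_j\subseteq R_i$, ordered
  lexicographically by $(i,j)$. By Lemma~\ref{lem:cap},
  $kd\le2\ell d\le\ell(d_X+d_Y)$. Pad the string with zeros to this length, and
  cut it into $\ell$ pieces of length $d_X$ followed by $\ell$ pieces of length
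  $d_Y$.
\item Let $U_s$ be the union of the $\alpha_j$ for which bit $j$ of the $s$th
  piece is $1$. Define $V_s$ in the same way from the $\beta_j$ and piece
  $\ell+s$.
\end{enumerate}
The output has the required types. Every step takes polynomial time; step (3)
uses Fact~\ref{fact:wl} at most $d+1$ times, and $d\le|X||Y|$. A permutation of
the values carries $X$, $Y$ and the $R_i$ to the corresponding objects for the
permuted instance, and all choices are made in canonical orders. Hence $\sigma$
is $\emptyset$-generic.

To decode, note that $S$ is empty exactly when $I$ is empty. Otherwise $S$
determines $X$ and the list of the $\alpha_j$, and $T$ determines $Y$ and the
list of the $\beta_j$. Together with $R$, this is the whole input of step (4),
so the decoder can compute $r_1,\ldots,r_d$. It then reads the bit string from
the $U_s$ and $V_s$. Each $R_i$ belongs to $\cA$, so it is the union of the
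$r_j$ that it contains, and is recovered from the string.

Thus $\sigma$ is injective. Let $\tau(J)$ be $\sigma^{-1}(J)$ if $J$ is in the
image of $\sigma$, and the empty instance otherwise. This map is
$\emptyset$-generic because $\sigma$ is. It is computed in polynomial time by
attempting to decode $J$ and checking the result with $\sigma$.
\end{proof}

\begin{thm}[Separation]\label{thm:sep}
Let $P=2AB$ and $Q=AB+A^4+A^2+B^4+B^2$. Then $P\dgen Q$, by polynomial-time maps
without constants. However, no first-order, fixpoint or \emph{while} query, with
any finite set of constants, maps the instances of $P$ injectively to instances
of $Q$. In particular, generic dominance does not imply calculous dominance.
\end{thm}
\begin{proof}
For the first claim, take $u=A$, $v=B$ and $k=2$ in Theorem~\ref{thm:enc}. For
the second, $AB$ is a maximal monomial of $Q-P=A^4+A^2+B^4+B^2-AB$, and its
coefficient is negative. Apply Theorem~\ref{thm:nec}, extended as in the proof
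of Corollary~\ref{cor:char}.
\end{proof}

By Corollary~\ref{cor:one}, no dependency-free counterexample has fewer sorts.

\section{Extensions and examples}\label{sec:ext}

We first illustrate the encoding on a symmetric instance, for which the bound of
Lemma~\ref{lem:cap} is attained.

\begin{exa}
Let $X=\{x_0,x_1,x_2\}$ and $Y=\{y_0,y_1,y_2\}$, with indices taken modulo $3$.
Let $R_1=\{(x_i,y_i)\}_i$ and $R_2=\{(x_i,y_{i+1})\}_i$. Each block of the
closure has three classes, given by the difference of the indices, so
$d=d_X=d_Y=3$.

The preorders $S$ and $T$ record a cyclic orientation of each side. They are
invariant under rotating the two sides independently, so $X\times Y$ is a single
class of $\cl{\emptyset}$. One toggle makes $R$ a perfect matching, which
couples the two rotations. The other two matchings are the products of $R$ with
the nontrivial rotations of $Y$. The six bits that describe $R_1$ and $R_2$ then
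fill $U_1$ and $V_1$ exactly.
\end{exa}

Theorem~\ref{thm:enc} also yields a characterization of generic dominance for a
class of two-sorted schemas. Call a type \emph{pure} if it is a power of one
sort, and \emph{mixed} otherwise. If the target has wide enough pure relations,
then the necessary condition of Lemma~\ref{lem:div} is sufficient, and
multiplicities play no role.

\begin{thm}[Two sorts]\label{thm:two}
Let $P$ and $Q$ be schemas over the sorts $A$ and $B$, and let $t$ be the
largest exponent occurring in a type of $P$. Suppose that $Q$ has relations of
types $A^a$ and $B^b$ with $a,b>4t$. Then $P\dgen Q$ if and only if every type
in $P$ divides some type in $Q$.
\end{thm}
\begin{proof}
The forward direction is Lemma~\ref{lem:div}. For the converse, assign each
mixed relation of $P$ to a relation of $Q$ whose type is a multiple of its own.
Let the relations of $Q$ used in this way have types $m_1,\ldots,m_s$, all of
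which are mixed. Suppose that the $i$th of them receives $k_i$ relations, and
let $m_i'$ be the least common multiple of their types. Then $m_i'$ divides
$m_i$. Moreover $m_i'=u_iv_i$, where $u_i$ and $v_i$ are powers of $A$ and $B$
with exponents between $1$ and $t$.

Let $P_0$ be the pure part of $P$. A single type covers each of its divisors, so
Theorem~\ref{thm:suff}, Theorem~\ref{thm:enc} and Lemma~\ref{lem:basic} give
\[
P\;\dgen\;P_0+\sum_i k_i\,m_i'\;\dgen\;P_0+E+\sum_i m_i'
\;\dgen\;P_0+E+\sum_i m_i ,
\]
where $E$ is a sum of pure types of degree at most $4t$. Since $a,b>4t$, the
schema $A^a+B^b$ covers $P_0+E$. Hence $P\dgen A^a+B^b+\sum_i m_i$. These are
distinct relations of $Q$, and its other relations can be left empty.
\end{proof}

It follows that the gap between the two notions is unbounded, even for a fixed
target.

\begin{cor}
Let $Q=AB+A^5+B^5$. Then $k\,AB\dgen Q$ for every $k\ge1$, but $k\,AB\dcalc Q$
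only for $k=1$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:two} with $t=1$, and Corollary~\ref{cor:char}.
\end{proof}

\section{Comparison with the counting notions}\label{sec:count}

Internal dominance, like absolute dominance, is a matter of counting. Given $Z$
and a finite set $S$ of values disjoint from $Z$, let $e_P(S)$ be the number of
instances $I$ of $P$ with $\adom(I)\setminus Z=S$.

\begin{lem}[Exact supports]\label{lem:exact}
$P\dint Q$ if and only if, for some $Z$, we have $e_P(S)\le e_Q(S)$ for all $S$.
\end{lem}
\begin{proof}
If $\sigma$ and $\tau$ are $Z$-internal and $\tau\circ\sigma$ is the identity,
then $\sigma$ is injective and preserves $\adom(-)\setminus Z$. Conversely,
choose an injection for each $S$. Let $\tau$ invert these injections and send
all other instances to the empty one.
\end{proof}

\begin{lem}[Slack]\label{lem:slack}
Suppose that $Q$ has a relation of type $A^2$ for each sort $A$ occurring in $P$
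or $Q$, and that $P(\bar n)<Q(\bar n)$ whenever all entries of $\bar n$ are
positive. Then $P\dint Q$.
\end{lem}
\begin{proof}
Let there be $g$ such sorts, and let $Z$ have $z$ values of each, where
$2^z\ge2g$. It suffices to consider sets $S$ of values of these sorts. Let
$S\cup Z$ have $n_A$ values of sort $A$. A random instance of $Q$ over $S\cup Z$
omits a given value of sort $A$ with probability at most $2^{-(2n_A-1)}$. So it
omits some value with probability at most
\[
\sum_A n_A\,2^{-(2n_A-1)}\;\le\;\sum_A 2^{-n_A}\;\le\;g\,2^{-z}\;\le\;\tfrac12 .
\]
Hence $e_Q(S)\ge2^{Q(\bar n)-1}\ge2^{P(\bar n)}\ge e_P(S)$, and
Lemma~\ref{lem:exact} applies.
\end{proof}

\subsection{Strictness}

The separation in part (1) below is due to Hull~\cite{Hull}. We include a proof
because it is immediate from the preceding lemmas.

\begin{prop}\label{prop:strict}
Let $Q=A^2+B^2$.
\begin{enumerate}[\em(1)]
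\item $AB\dint Q$, but not $AB\dgen Q$.
\item $2AB\dabs Q$, but not $2AB\dint Q$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows from Lemmas~\ref{lem:slack} and~\ref{lem:div}.

For part (2), put $P=2AB$. Absolute dominance holds because $2ab\le a^2+b^2$.
Fix any $Z$. For large $n$, choose a set $S$ of values of sorts $A$ and $B$,
disjoint from $Z$, such that $S\cup Z$ has $n$ values of each of these sorts.
Let $s=|S|$, so $1\le s\le2n$. Both schemas have $2^{2n^2}$ instances over
$S\cup Z$.

A random instance of $P$ omits a given value with probability $2^{-2n}$. So it
omits some member of $S$ with probability at most $s\,2^{-2n}$. A random
instance of $Q$ omits a given value with probability $2^{-2n+1}$, and two given
values with probability at most $2^{-4n+4}$. By inclusion--exclusion, it omits
some member of $S$ with probability at least
\[
s\,2^{-2n+1}-\binom{s}{2}\,2^{-4n+4},
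\]
which exceeds $s\,2^{-2n}$ for large $n$. Thus $e_Q(S)<e_P(S)$, and
Lemma~\ref{lem:exact} rules out internal dominance.
\end{proof}

Together with Theorem~\ref{thm:sep}, this shows that none of the three
implications in Lemma~\ref{lem:basic} can be reversed, even for dependency-free
schemas over two sorts.

\subsection{Undecidability}

\begin{prop}
Internal dominance and absolute dominance are undecidable for dependency-free
schemas.
\end{prop}
\begin{proof}
It is undecidable whether a polynomial $f(x_1,\ldots,x_k)$ with integer
coefficients has an integer zero~\cite{Mat}. Given $f$, take sorts
$A_1,B_1,\ldots,A_k,B_k,C$ and write
\[
C\cdot\bigl(2f(A_1-B_1,\ldots,A_k-B_k)^2-1\bigr)\;=\;Q_0-P_0
\]
with $P_0$ and $Q_0$ schemas. Obtain $P$ and $Q$ by adding to both the square of
every sort.

If $f$ has an integer zero, then $Q-P$ is negative at points all of whose
coordinates are arbitrarily large. So absolute dominance fails, and hence so
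does internal dominance. If $f$ has no integer zero, then $Q-P$ is positive at
all positive integer points. So internal dominance holds by
Lemma~\ref{lem:slack}, and hence so does absolute dominance.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that a schema can have capacity that is accessible to
polynomial-time generic encodings but not to first-order or fixpoint encodings.
For dependency-free schemas, Hull's four notions of dominance coincide over one
sort and are pairwise distinct over two. The strongest is decidable in
polynomial time, while the two weakest are undecidable when the number of sorts
is unrestricted.

Two questions are left open. The first is whether generic dominance of
dependency-free schemas is decidable. Theorem~\ref{thm:two} settles the
two-sorted case when the target has wide pure relations, but our encoding spends
a great deal of space on the preorders $S$ and $T$, and does not apply when
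capacity is tight. The second is whether generic and calculous dominance can
also be separated over a single sort in the presence of keys and inclusion
dependencies.

\end{document}
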